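\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathrm e}
\newcommand{\od}{\mathrm d}
\newcommand{\pd}{\partial}

\begin{document}

\title[A short proof of the explicit F\"ollmer--Schweizer decomposition]{A short proof of the explicit F\"ollmer--Schweizer decomposition in exponential L\'evy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
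Thuan obtained a closed form for the local risk-minimizing strategy of a European option with Borel payoff in an exponential L\'evy model, together with a c\`adl\`ag version of this strategy. We prove his theorem by computing a single quadratic covariation. Its jump part is given by the strong Markov property, and its continuous part by shifting a Gaussian variable. The proof uses no Malliavin calculus, no martingale representation theorem and no approximation of the payoff. It also shows that square integrability of the claim under the minimal martingale measure can be dropped from the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the quadratic hedging of European options on an asset whose logarithm is a L\'evy process. Thuan \cite[Theorem 1.1]{Th20} determined the F\"ollmer--Schweizer decomposition of such an option with no regularity condition on the payoff or on the small jumps. Our aim is a short and direct proof of that theorem. The discretization results in the second part of \cite{Th20} are not revisited.

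We first fix the model. Let $T\in(0,\infty)$, and let $X=(X_t)_{t\in[0,T]}$ be a real L\'evy process on a complete probability space $(\Omega,\F,\p)$, with Brownian coefficient $\sigma\geqslant0$ and L\'evy measure $\nu$. We use the augmented natural filtration $(\F_t)_{t\in[0,T]}$ of $X$ and take $\F=\F_T$. The discounted asset price is $S=\e^X$, and $\lambda$ is the Lebesgue measure.

\subsection{The explicit F\"ollmer--Schweizer (FS) decomposition}
If $S$ is square integrable, every claim $H\in L_2(\p)$ splits uniquely as
\begin{align}\label{eq:FS}
H=H_0+\int_0^T\vartheta^H_t\,\od S_t+L^H_T,
\end{align}
where $L^H$ is a square integrable martingale orthogonal to the martingale part of $S$; see Definition \ref{defi:FS}. This is the \emph{FS decomposition} of $H$, and $\vartheta^H$ is its \emph{local risk-minimizing} (LRM) strategy. We write $\p^*$ for the \emph{minimal martingale measure} and $\E^*$ for the corresponding expectation. Background can be found in \cite{FS91,Sc01}.

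Most explicit formulas for $\vartheta^H$ with $H=g(S_T)$ restrict either $g$ or $X$. The papers \cite{CTV05,JMP00} treat the case where $S$ is a martingale. Hubalek, Kallsen and Krawczyk \cite{HKK06} allow a drift and take $g$ to be a mixture of power functions. Arai and Suzuki \cite{AS19} handle digital options with It\^o's formula, under a decay condition on the characteristic function of $X$. Arai \cite{Ar26} considers calls in pure jump additive models by Malliavin--Skorohod calculus. The following theorem covers Borel payoffs and arbitrary small jumps.

\begin{theo}\label{theo:main}
Let $X$ be non-deterministic with $\E S_T^2<\infty$, and let $\p^*$ be a probability measure equivalent to $\p$ (Assumption \ref{assum:MMM}). Let $g\colon(0,\infty)\to\R$ be a Borel function such that $H:=g(S_T)\in L_2(\p)$ and $\E^*|g(yS_t)|<\infty$ for all $(t,y)\in[0,T]\times(0,\infty)$. Put
\[
G^*(t,y):=\E^*g(yS_{T-t}),\qquad \kappa:=\sigma^2+\int_\R(\e^x-1)^2\nu(\od x)\in(0,\infty).
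\]
\begin{enumerate}[\rm(1)]
\item\label{item:formula} For $\p\otimes\lambda$-a.e.\ $(\omega,t)\in\Omega\times[0,T]$,
\begin{align}\label{eq:main}
\vartheta^H_t=\frac1\kappa\bigg(\sigma^2\pd_yG^*(t,S_{t-})+\int_\R\frac{G^*(t,\e^xS_{t-})-G^*(t,S_{t-})}{S_{t-}}(\e^x-1)\,\nu(\od x)\bigg).
\end{align}
The integral converges absolutely. The derivative exists if $\sigma>0$, and the first term is read as zero if $\sigma=0$.
\item\label{item:cadlag} There is an adapted process $\tilde\vartheta^g$, c\`adl\`ag on $[0,T)$, such that
\begin{enumerate}[\rm(a)]
\item $\tilde\vartheta^g_{t-}=\vartheta^H_t$ for $\p\otimes\lambda$-a.e.\ $(\omega,t)\in\Omega\times[0,T)$;
\item $\tilde\vartheta^gS$ is a $\p^*$-martingale on $[0,T)$.
\end{enumerate}
\end{enumerate}
\end{theo}

This is \cite[Theorem 1.1]{Th20} with the hypothesis $g(S_T)\in L_2(\p^*)$ removed. Remark \ref{rema:call} shows that this hypothesis can fail even for a call.

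\subsection{Method of proof}
As far as we know, the only earlier proof in this generality is the one in \cite{Th20}. It first establishes an explicit martingale representation of $H$ under $\p^*$. For this it uses It\^o's chaos expansion, a characterization of the Malliavin differentiable functions of $X_t$, a smoothing theorem for the semigroup and a density theorem for multiple integrals. It then transfers square integrability to $\p$ with the $\mathcal E$-martingale inequalities of \cite{CKS98}.

None of these results is needed here. Let $V$ be the value process belonging to \eqref{eq:FS}, and let $M$ be the martingale part of $\int\od S/S_-$. The strategy $\vartheta^H$ is determined by the one bracket $[V,M]$, and both parts of this bracket can be computed by hand. The outcome is a pathwise identity, so it holds under $\p$ and $\p^*$ alike. The only $L_2$-estimate we need is then read off from \eqref{eq:FS} under $\p$.

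The ingredients have a history. Recovering $\vartheta^H$ from a bracket of the $\p^*$-martingale $V$ is classical \cite{FS91,Sc01,CVV10}, and \cite{Th20} does so as well. Jump integrands of backward equations have been identified from the jumps of a \emph{continuous} value function in \cite{BR18,HM16}; see also \cite{HSW26}. In Lemma \ref{lemm:jumps} the strong Markov property takes the place of continuity. For Poisson functionals, a representation without differentiability assumptions is due to Last and Penrose \cite{LP11}. The Gaussian weight in Lemma \ref{lemm:Brownian} is the simplest case of the Bismut--Elworthy--Li formula \cite{EL94}. The monotonicity argument for Item \eqref{item:cadlag} is taken from \cite{Th20}. What we add is the observation that these elementary devices suffice for the whole theorem.

\subsection{Structure of the article}
Section \ref{sec:prelim} lists the textbook facts we use. Section \ref{sec:martingale} computes the jumps and the Brownian covariation of the martingale closed by $f(X_T)$. Theorem \ref{theo:main} is proved in Section \ref{sec:LRM}. The existence and uniqueness of \eqref{eq:FS} is known \cite{MS95}; for completeness, Appendix \ref{app:existence} contains a proof.

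\section{Preliminaries}\label{sec:prelim}

\subsection{Stochastic processes}
We write $\E_\tau:=\E[\,\cdot\mid\F_\tau]$ for a stopping time $\tau\leqslant T$. For a c\`adl\`ag process $Y$ we put $Y_{0-}:=Y_0$ and $\Delta Y:=Y-Y_-$. A c\`adl\`ag path has at most countably many jumps. Hence Fubini's theorem gives, for Borel $h$ and c\`adl\`ag $Y$,
\begin{align}\label{eq:left}
Y_t=h(t,X_t)\text{ a.s.\ for each }t<T\quad\Longrightarrow\quad Y_{t-}=h(t,X_{t-})\quad\p\otimes\lambda\text{-a.e.}
\end{align}

Besides integration by parts, we use the following facts from \cite[Sections I.4 and III.3]{JS03}.
\begin{itemize}
\item A continuous local martingale of finite variation is constant.
\item The covariation $[Y,Y']$ of two semimartingales does not change under an equivalent change of measure, or when a continuous adapted process of finite variation is added to $Y'$.
\item $[Y,Y']$ is continuous if $Y'$ is continuous. It equals $\sum_{s\leqslant\cdot}\Delta Y_s\Delta Y'_s$ if $Y'$ is a purely discontinuous local martingale.
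\end{itemize}

\subsection{L\'evy processes}
Let $(\gamma,\sigma,\nu)$ be the characteristics of $X$ for the truncation function $x\mathbf 1_{\{|x|\leqslant1\}}$. Let $N$ be the jump measure of $X$, and $\widetilde N(\od t,\od x):=N(\od t,\od x)-\nu(\od x)\od t$. We need three standard results; see \cite[Theorems 19.2 and 40.10]{Sa13} and \cite[Section II.1]{JS03}.

\smallskip\noindent\emph{L\'evy--It\^o decomposition.} If $\sigma>0$, there is a standard Brownian motion $W$, adapted to $(\F_t)$, which is independent of the process $X-\sigma W$. The increments of $(X,W)$ after time $s$ are independent of $\F_s$. If $\sigma=0$, all terms containing $W$ are omitted.

\smallskip\noindent\emph{Strong Markov property.} Let $f\colon\R\to\R$ be a Borel function with
\begin{align}\label{eq:f}
\E|f(z+X_t)|<\infty\quad\text{for all }(t,z)\in[0,T]\times\R.
\end{align}
Then $F(t,z):=\E f(z+X_{T-t})$ is a Borel function, and for every $x\in\R$ and every stopping time $\tau\leqslant T$,
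\begin{align}\label{eq:Markov}
\E_\tau[f(X_T+x)]=F(\tau,X_\tau+x)\quad\text{a.s.}
\end{align}

\smallskip\noindent\emph{Compensation formula.} If $\Psi\geqslant0$ is a predictable function on $\Omega\times[0,T]\times\R$, then
\begin{align}\label{eq:comp}
\E\sum_{t\leqslant T:\,\Delta X_t\neq0}\Psi(t,\Delta X_t)=\E\int_0^T\!\!\int_\R\Psi(t,x)\,\nu(\od x)\od t.
\end{align}
If $\Psi$ is real-valued and predictable, and \eqref{eq:comp} is finite for $|\Psi|$, then $\int_0^\cdot\int_\R\Psi\,\od\widetilde N$ is a martingale.

\section{Jumps and Brownian covariation of the martingale closed by $f(X_T)$}\label{sec:martingale}

In this section $X$ is any L\'evy process and $f$ is any Borel function satisfying \eqref{eq:f}. Let $V$ be the c\`adl\`ag martingale with $V_T=f(X_T)$, and define the predictable function
\[
U(t,x):=F(t,X_{t-}+x)-F(t,X_{t-}).
\]

\begin{lemm}\label{lemm:jumps}
Almost surely, $\Delta V_t=U(t,\Delta X_t)$ for all $t$ with $\Delta X_t\neq0$.
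\end{lemm}

\begin{proof}
By optional stopping and \eqref{eq:Markov}, $V_\tau=F(\tau,X_\tau)$ a.s.\ for each stopping time $\tau\leqslant T$. Apply this to the time of the $k$th jump of $X$ of modulus greater than $1/n$ (or to $T$ if there is no such jump), for all $k,n\geqslant1$. We find that, a.s., $V_t=F(t,X_t)$ at every jump time of $X$.

The set $B:=\{(\omega,t):V_{t-}\neq F(t,X_{t-})\}$ is predictable, and it is $\p\otimes\lambda$-null by \eqref{eq:left}. So \eqref{eq:comp} with $\Psi=\mathbf 1_B$ shows that, a.s., $V_{t-}=F(t,X_{t-})$ at every jump time of $X$. Subtracting the two identities proves the lemma.
\end{proof}

\begin{lemm}\label{lemm:Brownian}
Let $\sigma>0$. Then $F(s,\cdot)$ is differentiable for every $s<T$, the process $Z_s:=\sigma\pd_zF(s,X_s)$ is a martingale on $[0,T)$, and $[V,W]=\int_0^\cdot Z_s\,\od s$ on $[0,T)$.
\end{lemm}

\begin{proof}
Fix $0\leqslant s\leqslant u<t\leqslant T$, and put $r:=t-u$ and $\xi:=W_t-W_u$. The increment $X_T-X_s$ is the sum of $\sigma\xi$ and a variable independent of $\xi$. Shifting the mean of the Gaussian variable $\xi$ by $cr$ gives
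\[
F(s,z+\sigma rc)=\E\big[f(z+X_T-X_s)\,\e^{c\xi-c^2r/2}\big],\qquad z,c\in\R.
\]
By \eqref{eq:f}, the same identity for $|f|$ and $c=\pm2$ shows that $|f(z+X_T-X_s)|\e^{2|\xi|}$ is integrable. We may therefore differentiate at $c=0$ under the expectation:
\[
\sigma r\,\pd_zF(s,z)=\E\big[f(z+X_T-X_s)\,\xi\big].
\]
The case $s=z=0$ also shows that $f(X_T)\xi$ is integrable. Since $(X_T-X_s,\xi)$ is independent of $\F_s$, we obtain
\begin{align}\label{eq:weight}
(t-u)Z_s=\E_s\big[f(X_T)(W_t-W_u)\big],\qquad0\leqslant s\leqslant u<t\leqslant T.
\end{align}
For fixed $u$ and $t$, this says that $Z$ is a martingale on $[0,u]$. Hence it is one on $[0,T)$. Taking $u=s$ in \eqref{eq:weight} now gives, for $s<t<T$,
\[
\E_s[V_tW_t-V_sW_s]=\E_s\big[f(X_T)(W_t-W_s)\big]=(t-s)Z_s=\E_s\int_s^tZ_v\,\od v.
\]
Thus $VW-\int_0^\cdot Z_v\,\od v$ is a martingale on $[0,T)$. By integration by parts, $VW-[V,W]$ is a local martingale. The difference of these two processes is continuous, has finite variation and starts at zero, so it vanishes.
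\end{proof}

\section{The local risk-minimizing strategy}\label{sec:LRM}

\subsection{Setting}
From now on $X$ is non-deterministic and $\E S_T^2<\infty$. By \cite[Theorem 25.3]{Sa13}, this implies $0<\kappa<\infty$. It\^o's formula gives $\od S_t=S_{t-}(\od M_t+b\,\od t)$, where
\[
M:=\sigma W+\int_0^\cdot\!\!\int_\R(\e^x-1)\widetilde N(\od t,\od x),\qquad
b:=\gamma+\frac{\sigma^2}2+\int_\R\big(\e^x-1-x\mathbf 1_{\{|x|\leqslant1\}}\big)\nu(\od x).
\]
The process $M$ is a square integrable martingale with $\langle M\rangle_t=\kappa t$. Angle brackets always refer to $\p$.

\subsection{FS decomposition and minimal martingale measure}

\begin{defi}\label{defi:FS}
An \emph{FS decomposition} of $H\in L_2(\p)$ is a representation \eqref{eq:FS} with the following properties: $H_0\in\R$; $\vartheta^H$ is predictable with $\E\int_0^T(\vartheta^H_tS_{t-})^2\od t<\infty$; and $L^H$ is a square integrable c\`adl\`ag $\p$-martingale with $L^H_0=0$ and $\langle L^H,M\rangle=0$.
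\end{defi}

Since $S_->0$, the last condition is equivalent to the orthogonality of $L^H$ and the martingale part $\int_0^\cdot S_{t-}\od M_t$ of $S$.

Put $a:=b/\kappa$, and let $D$ solve $\od D=-aD_-\od M$ with $D_0=1$. As $\langle M\rangle_t=\kappa t$, localization and Gronwall's lemma show that $D$ is a square integrable $\p$-martingale. It is strictly positive exactly under the following condition, which is \cite[Assumption 4.4]{Th20}.

\begin{assum}\label{assum:MMM}
$a(\e^x-1)<1$ for $\nu$-a.e.\ $x\in\R$.
\end{assum}

The minimal martingale measure $\od\p^*:=D_T\,\od\p$ is then a probability measure equivalent to $\p$. By Girsanov's theorem \cite[Propositions 2 and 3]{ES05}, $X$ is a L\'evy process under $\p^*$. Its Brownian part is $\sigma W^*$ with $W^*_t:=W_t+a\sigma t$, and its L\'evy measure is $\nu^*(\od x)=(1-a(\e^x-1))\nu(\od x)$.

\subsection{Proof of Theorem \ref{theo:main}}
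Put $f(z):=g(\e^z)$. By hypothesis, $f$ satisfies \eqref{eq:f} under $\p^*$. We form $F$ and $U$ under $\p^*$, so that $F(t,z)=G^*(t,\e^z)$.

\smallskip
\emph{Step 1: The value process is a $\p^*$-martingale.} Given the FS decomposition \eqref{eq:FS}, set
\[
\phi:=\vartheta^HS_-,\qquad K:=\int_0^\cdot\phi_t\,\od M_t+L^H,\qquad V:=H_0+K+b\int_0^\cdot\phi_t\,\od t.
\]
Then $V_T=H$, $K$ is a square integrable $\p$-martingale, and $\sup_t|V_t|\in L_2(\p)$ by Doob's inequality. Since $[V,M]=[K,M]$ and $\langle L^H,M\rangle=0$,
\begin{align}\label{eq:R}
R:=[V,M]-\kappa\int_0^\cdot\phi_t\,\od t\quad\text{is a $\p$-martingale.}
\end{align}
Integration by parts and the relation $b=a\kappa$ yield
\[
\od(DV)=V_-\od D+D_-\od V-aD_-\od[V,M]=V_-\od D+D_-\od K-aD_-\od R.
\]
So $DV$ is a local $\p$-martingale. It is dominated by $\sup_tD_t\cdot\sup_t|V_t|\in L_1(\p)$, and hence is a martingale. Therefore $V$ is the c\`adl\`ag $\p^*$-martingale with $V_T=f(X_T)$.

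\smallskip
\emph{Step 2: Proof of Item \eqref{item:formula}.} We apply Lemmas \ref{lemm:jumps} and \ref{lemm:Brownian} under $\p^*$. Their pathwise conclusions also hold $\p$-a.s., and $[V,W]=[V,W^*]$. The martingale $M-\sigma W$ is purely discontinuous with jumps $\e^{\Delta X}-1$. Consequently, for $t<T$,
\begin{align}\label{eq:bracket}
[V,M]_t=\int_0^t\sigma^2\pd_zF(s,X_{s-})\,\od s+\int_0^t\!\!\int_\R U(s,x)(\e^x-1)\,N(\od s,\od x).
\end{align}
Lemma \ref{lemm:jumps} and \eqref{eq:comp} under $\p$ also give
\[
\E\int_0^T\!\!\int_\R U(t,x)^2\,\nu(\od x)\od t\leqslant\E\sum_{t\leqslant T}(\Delta V_t)^2\leqslant\E[K,K]_T<\infty.
\]
By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:A}
A:=\int_0^T\!\!\int_\R|U(t,x)|\,|\e^x-1|\,\nu(\od x)\od t\quad\text{satisfies}\quad\E A^2\leqslant\kappa T\,\E[K,K]_T<\infty.
\end{align}
Define a Borel function on $[0,T)\times\R$ by
\[
h(t,z):=\sigma^2\pd_zF(t,z)+\int_\R\big(F(t,z+x)-F(t,z)\big)(\e^x-1)\,\nu(\od x),
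\]
with $h:=0$ where the integral does not converge absolutely. By \eqref{eq:A}, it does converge absolutely at $(t,X_{t-})$ for $\p\otimes\lambda$-a.e.\ $(\omega,t)$.

By \eqref{eq:bracket} and \eqref{eq:A}, the process $[V,M]-\int_0^\cdot h(s,X_{s-})\,\od s$ is a $\p$-martingale on $[0,T)$. Subtracting \eqref{eq:R} leaves a continuous martingale of finite variation that starts at zero, and so vanishes. Hence
\begin{align}\label{eq:identity}
\kappa\,\vartheta^H_tS_{t-}=h(t,X_{t-})\qquad\p\otimes\lambda\text{-a.e.}
\end{align}
This is \eqref{eq:main}, because $F(t,z)=G^*(t,\e^z)$ and $\pd_zF(t,z)=\e^z\pd_yG^*(t,\e^z)$.

\smallskip
\emph{Step 3: Proof of Item \eqref{item:cadlag}.} By \eqref{eq:Markov}, $(F(t,X_t+x)-F(t,X_t))_{t\in[0,T]}$ is a $\p^*$-martingale for each $x\in\R$. Therefore the function
\[
m(t):=\int_\R\E^*\big|F(t,X_t+x)-F(t,X_t)\big|\,|\e^x-1|\,\nu(\od x)
\]
is non-decreasing. By \eqref{eq:A},
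\[
\int_0^Tm(t)\,\od t=\E^*A\leqslant\|D_T\|_{L_2(\p)}\|A\|_{L_2(\p)}<\infty,
\]
so $m(t)<\infty$ for every $t<T$. Fubini's theorem and Lemma \ref{lemm:Brownian} now show that $(h(t,X_t))_{t\in[0,T)}$ is a $\p^*$-martingale. Let $Y$ be a c\`adl\`ag modification of it, and put $\tilde\vartheta^g:=Y/(\kappa S)$. Then (b) holds by construction, and (a) follows from \eqref{eq:left} and \eqref{eq:identity}.\qed

\begin{rema}\label{rema:call}
We have $\E^*S_t\leqslant\|D_T\|_{L_2(\p)}\|S_t\|_{L_2(\p)}<\infty$. So under Assumption \ref{assum:MMM}, Theorem \ref{theo:main} applies to every Borel $g$ of at most linear growth. Suppose now that $-\kappa\leqslant b<0$ and $\int_{x>1}\e^{3x}\nu(\od x)=\infty$. Then Assumption \ref{assum:MMM} holds, but $\int_{x>1}\e^{2x}\nu^*(\od x)=\infty$, so $S_T\notin L_2(\p^*)$ by \cite[Theorem 25.3]{Sa13}. In such a model, calls are covered by Theorem \ref{theo:main} but not by \cite[Theorem 1.1]{Th20}.
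\end{rema}

\appendix
\section{Existence and uniqueness of the FS decomposition}\label{app:existence}

The next statement is a special case of \cite[Theorem 3.4]{MS95}, which \cite{Th20} quotes for the same purpose. We use the standard fixed point argument; compare \cite{PRS98}.

\begin{lemm}
Every $H\in L_2(\p)$ has a unique FS decomposition.
\end{lemm}

\begin{proof}
Let $\mathcal H$ be the space of predictable processes in $L_2(\p\otimes\lambda)$. For $\phi\in\mathcal H$, orthogonal projection onto the stochastic integrals with respect to $M$ (the Kunita--Watanabe decomposition) gives a unique representation
\[
H-b\int_0^T\phi_s\,\od s=c+\int_0^T(\Gamma\phi)_s\,\od M_s+L_T.
\]
Here $c\in\R$, $\Gamma\phi\in\mathcal H$, and $L$ is a square integrable martingale with $L_0=0$ and $\langle L,M\rangle=0$. The FS decompositions of $H$ correspond to the fixed points of $\Gamma$ through $\vartheta^H=\phi/S_-$.

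For $\beta>0$, equip $\mathcal H$ with the equivalent norm $\|\phi\|_\beta:=\sup_{t\leqslant T}\e^{\beta t}(\E\int_t^T\phi_s^2\,\od s)^{1/2}$. Let $\delta:=\phi-\phi'$ and $\delta':=\Gamma\phi-\Gamma\phi'$. Subtract the representations for $\phi$ and $\phi'$, and then subtract the conditional expectation given $\F_t$. By orthogonality, for any $\varepsilon>0$,
\[
\Big(\kappa\,\E\int_t^T(\delta'_s)^2\,\od s\Big)^{1/2}\leqslant|b|\,\Big\|\int_t^T\delta_s\,\od s\Big\|_{L_2(\p)}\leqslant|b|\big(\sqrt\varepsilon+\sqrt T\,\e^{-\beta\varepsilon}\big)\e^{-\beta t}\|\delta\|_\beta.
\]
For the second inequality, split the integral at $(t+\varepsilon)\wedge T$ and apply the Cauchy--Schwarz inequality to each piece. Choosing first $\varepsilon$ small and then $\beta$ large makes $\Gamma$ a contraction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar26} T. Arai, Local risk-minimization for exponential additive processes, 2026. arXiv:2602.17090.

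\bibitem{AS19} T. Arai, R. Suzuki, A Clark--Ocone type formula via It\^o calculus and its application to finance, 2019. arXiv:1906.06648.

\bibitem{BR18} E. Bandini, F. Russo, Special weak Dirichlet processes and BSDEs driven by a random measure, \textit{Bernoulli} 24, 2018. arXiv:1512.06234.

\bibitem{CKS98} T. Choulli, L. Krawczyk, C. Stricker, $\mathcal E$-martingales and their applications in mathematical finance, \textit{Ann. Probab.} 26, 1998, 853--876.

\bibitem{CVV10} T. Choulli, N. Vandaele, M. Vanmaele, The F\"ollmer--Schweizer decomposition: comparison and description, \textit{Stochastic Process. Appl.} 120, 2010, 853--872.

\bibitem{CTV05} R. Cont, P. Tankov, E. Voltchkova, Hedging with options in models with jumps, in: \textit{Stochastic Analysis and Applications (Abel Symposium 2005)}, Springer, 2007.

\bibitem{EL94} K. D. Elworthy, X.-M. Li, Formulae for the derivatives of heat semigroups, \textit{J. Funct. Anal.} 125, 1994, 252--286.

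\bibitem{ES05} F. Esche, M. Schweizer, Minimal entropy preserves the L\'evy property: how and why, \textit{Stochastic Process. Appl.} 115, 2005, 299--327.

\bibitem{FS91} H. F\"ollmer, M. Schweizer, Hedging of contingent claims under incomplete information, in: \textit{Applied Stochastic Analysis}, Gordon and Breach, 1991, 389--414.

\bibitem{HM16} S. Hamad\`ene, M.-A. Morlais, Viscosity solutions for second order integro-differential equations without monotonicity condition: the probabilistic approach, \textit{Stochastics} 88, 2016.

\bibitem{HSW26} S. Hamad\`ene, H. Shi, Z. Wu, Viscosity solutions of systems of second-order integral-partial differential equations with nonlinear jump terms without monotonicity conditions under infinite L\'evy measures, 2026. arXiv:2611.40764.

\bibitem{HKK06} F. Hubalek, J. Kallsen, L. Krawczyk, Variance-optimal hedging for processes with stationary independent increments, \textit{Ann. Appl. Probab.} 16, 2006, 853--885.

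\bibitem{JMP00} J. Jacod, S. M\'el\'eard, P. Protter, Explicit form and robustness of martingale representations, \textit{Ann. Probab.} 28, 2000, 1747--1780.

\bibitem{JS03} J. Jacod, A. N. Shiryaev, \textit{Limit theorems for stochastic processes}, 2nd ed., Springer, 2003.

\bibitem{LP11} G. Last, M. D. Penrose, Martingale representation for Poisson processes with applications to minimal variance hedging, \textit{Stochastic Process. Appl.} 121, 2011. arXiv:1001.3972.

\bibitem{MS95} P. Monat, C. Stricker, F\"ollmer--Schweizer decomposition and mean-variance hedging for general claims, \textit{Ann. Probab.} 23, 1995, 605--628.

\bibitem{PRS98} H. Pham, T. Rheinl\"ander, M. Schweizer, Mean-variance hedging for continuous processes: new proofs and examples, \textit{Finance Stoch.} 2, 1998, 173--198.

\bibitem{Sa13} K. Sato, \textit{L\'evy processes and infinitely divisible distributions}, 2nd ed., Cambridge University Press, 2013.

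\bibitem{Sc01} M. Schweizer, A guided tour through quadratic hedging approaches, in: \textit{Option Pricing, Interest Rates and Risk Management}, Cambridge University Press, 2001.

\bibitem{Th20} N. T. Thuan, Explicit F\"ollmer--Schweizer decomposition and discretization with jump correction in exponential L\'evy models, 2020. arXiv:2009.04328.

\end{thebibliography}

\end{document}
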